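\documentclass[reqno]{amsart}
\usepackage{amssymb,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Power-law fluids at and below the critical exponent]{Existence for steady power-law fluids at and below the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the stationary equations of an incompressible power-law fluid have a weak solution at the endpoint $p=\frac{2n}{n+2}$, where the convective term is not compact. For every $p>\frac{2(n-1)}{n+1}$, hence for every $p>1$ in three dimensions, we construct a solution satisfying the balance of angular momentum on almost every ball. This form of the equations involves no defect measure, and for square integrable velocities it is locally equivalent to the usual one. In the presence of a linear drag we obtain weak solutions in the whole range. The proof combines a fractional differentiability estimate for the solenoidal part of the stress with a comparison estimate below the natural exponent, based on Lipschitz truncation.
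\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the solvability of the stationary system for an incompressible fluid with shear dependent viscosity,
\begin{equation}\label{maineq}
\begin{cases}
\alpha u+\dv(u\otimes u)-\dv A(x,\E u)+D\pi=-\dv\F & \text{in }\Omega,\\
\dv u=0 & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$, $n\ge3$, is any bounded open set, $\E u=\frac12(Du+Du^T)$, and $\alpha\ge0$ is a drag coefficient. The classical problem is $\alpha=0$. Writing $\Sym$ for the symmetric $n\times n$ matrices, we take the stress $A:\Omega\times\Sym\to\Sym$ to be a Carath\'eodory map with
\begin{equation}\label{structure}
\begin{cases}
|A(x,\xi)|\le L(1+|\xi|)^{p-1},\qquad \langle A(x,\xi),\xi\rangle\ge\nu|\xi|^p-L,\\
\langle A(x,\xi)-A(x,\zeta),\xi-\zeta\rangle>0\quad\text{if }\xi\ne\zeta,
\end{cases}
\end{equation}
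for a.e.\ $x\in\Omega$ and all $\xi,\zeta\in\Sym$, where $1<p<\infty$ and $\nu,L>0$. The models are $A(\xi)=|\xi|^{p-2}\xi$ and $A(\xi)=(1+|\xi|^2)^{\frac{p-2}{2}}\xi$. We ask for which $p$ the problem \eqref{maineq} can be solved for every $\F\in L^{p'}(\Omega;\Sym)$.

The known range has been enlarged in three steps. Ladyzhenskaya \cite{La} and Lions \cite{Li} used monotone operators for $p\ge\frac{3n}{n+2}$, where the solution is an admissible test function. Frehse, M\'alek and Steinhauer \cite{FMS1} and R\r{u}\v{z}i\v{c}ka \cite{Ru} used bounded test functions to treat $p>\frac{2n}{n+1}$. Finally, Lipschitz test functions gave existence for
\begin{equation}\label{oldrange}
p>\frac{2n}{n+2}
\end{equation}
in \cite{FMS2}; see \cite{DMS,BDF} for simplifications and extensions. Condition \eqref{oldrange} says that $W^{1,p}_0$ embeds compactly into $L^2$, and this compactness is used both to pass to the limit in $u\otimes u$ and to identify the limit of the stress. At $p=\frac{2n}{n+2}$ the weak formulation is still meaningful, but the kinetic energy of approximate solutions can concentrate. For smaller $p$ and $\alpha=0$ the energy estimate does not even bound $u\otimes u$ in $L^1$. To our knowledge, existence for general data has remained open for all $p\le\frac{2n}{n+2}$, that is, for $1<p\le\frac65$ in three dimensions. The same threshold occurs in the evolutionary problem \cite{DRW}. Below it there are dissipative solutions, which carry an additional Reynolds stress \cite{AbF}, and solutions obtained by convex integration \cite{BMS}.

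We prove the existence of weak solutions at the endpoint $p=\frac{2n}{n+2}$. More generally, we solve \eqref{maineq} whenever
\begin{equation}\label{range}
p>\frac{2(n-1)}{n+1},
\end{equation}
which is no restriction if $n=3$. In this range a $W^{1,p}$ function is square integrable on almost every sphere with a given center. The balance of angular momentum on a ball involves $u\otimes u$ only on the boundary and does not involve the pressure, so it makes sense on almost every ball. We construct solutions of this balance law. They are weak solutions in the usual sense if $p\ge\frac{2n}{n+2}$ or if $\alpha>0$.

The main difficulty is to identify the limit of the stress when there is no bound for the convective term. Our starting point is the comparison estimate of Byun and Lim \cite[Lemma 5.1]{BL} for very weak solutions of elliptic equations. They test with the Lipschitz truncations \cite{AF} of a difference of solutions at all levels $\lambda$ and integrate against $\lambda^{-1-\delta}d\lambda$, a weight that goes back to Lewis \cite{Le}; see also \cite{BuS,SS} for related uses of truncation. The error caused by the truncation is then of order $\delta$, and the data enter only through a norm below the natural exponent. For \eqref{maineq}, with the pressure split off in the spirit of \cite{FMS2}, this reduces the problem to the compactness in $L^1_{\rm loc}$ of one singular integral of the stress. The new step is an estimate which provides that compactness. The radial derivative of the ball averages of this singular integral is a torque on a sphere. The torque is bounded in $L^a$, $a>1$, when computed from the stress, and it is small in $L^{1/2}$ when computed from the velocity. Interpolating the two bounds gives fractional differentiability.

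Three further ideas are borrowed. Balance laws on almost every surface are classical in continuum mechanics \cite{Si}. The gain of one dimension from the Sobolev inequality on spheres has been exploited in elliptic regularity, notably in \cite{BeS}. Lemma \ref{planes} adapts the concentration-cancellation argument of DiPerna and Majda for steady planar Euler flows \cite{DM,Ev}.

Section \ref{Sec2} defines the two notions of solution and states the results. Section \ref{Sec3} collects the tools. The fractional differentiability estimate and the approximate solutions are the subject of Section \ref{Sec4}. Section \ref{Sec5} contains the comparison estimate and the proofs of the main results.

\section{Notations and main results}\label{Sec2}

We first say what is meant by a solution. Let $\mathcal V$ be the space of divergence free fields in $C_0^\infty(\Omega;\R^n)$, and let $V_p$ be its closure in $W^{1,p}$. For $u\in V_p$ and $\F\in L^1(\Omega;\Sym)$ put
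$$
T=A(x,\E u)-\F-u\otimes u .
$$
We call $u$ a \emph{weak solution} of \eqref{maineq} with datum $\F$ if $u\in L^2(\Omega)$ and
\begin{equation}\label{weak}
\int_\Omega\langle T,D\phi\rangle+\alpha\langle u,\phi\rangle\,dx=0\qquad(\phi\in\mathcal V).
\end{equation}
Assuming \eqref{range}, we call $u$ a \emph{balanced solution} with datum $\F$ if for every $y\in\Omega$, almost every $r\in(0,\dist(y,\partial\Omega))$ and every antisymmetric matrix $W$,
\begin{equation}\label{balance}
\int_{\partial B_r(y)}\langle T\nn,W(x-y)\rangle\,d\sigma=\alpha\int_{B_r(y)}\langle u,W(x-y)\rangle\,dx .
\end{equation}
Here $B_r(y)$ is the open ball, $\nn$ is its outer unit normal and $\sigma$ is surface measure. The left-hand side is defined for almost every $r$ by Lemma \ref{slices}. For $n=3$, \eqref{balance} reads
$$
\int_{\partial B_r(y)}(x-y)\times T\nn\,d\sigma=\alpha\int_{B_r(y)}(x-y)\times u\,dx .
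$$

Lemma \ref{vortex} relates the two notions as follows.
\begin{itemize}
\item[(a)] Every weak solution is a balanced solution.
\item[(b)] A balanced solution in $L^2(\Omega)$ satisfies \eqref{weak} for every $\phi\in\mathcal V$ supported in a simply connected open subset of $\Omega$.
\item[(c)] A balanced solution, square integrable or not, determines the force. That is, if $u$ is a balanced solution for both $\F$ and $\tilde\F$, then $\dv(\F-\tilde\F)$ is locally a gradient.
\end{itemize}

Throughout, $\langle\cdot,\cdot\rangle$ is the Euclidean product of vectors or matrices, $(Du)_{ik}=\partial_ku_i$, and the divergence of a matrix is taken along rows. Averages are denoted by $\fint$, and $\mathcal M$ is the Hardy--Littlewood maximal operator. Functions on $\Omega$, including $A(x,\E u)$, are extended by zero and represented by Borel functions. We use Korn's inequality $\|u\|_{W^{1,s}}\le c\|\E u\|_{L^s}$, which holds for $u\in W_0^{1,s}(\Omega;\R^n)$ and $1<s<\infty$.

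Our main result is the following.

\begin{theorem}\label{mainthm}
Assume \eqref{structure} and \eqref{range}, and let $\alpha\ge0$. For every $\F\in L^{p'}(\Omega;\Sym)$ the problem \eqref{maineq} has a balanced solution $u\in V_p$ with
\begin{equation}\label{energy}
\int_\Omega\langle A(x,\E u),\E u\rangle+\alpha|u|^2\,dx\le\int_\Omega\langle\F,\E u\rangle\,dx .
\end{equation}
If $p\ge\frac{2n}{n+2}$ or $\alpha>0$, this solution is a weak solution.
\end{theorem}

It follows from a stability theorem, in which the data need only converge below the natural exponent $p'$.

\begin{theorem}\label{stability}
Assume \eqref{structure} and \eqref{range}. Let $u_j$ be balanced solutions with data $\F_j$. Suppose that $u_j\rightharpoonup u$ in $V_p$ and that $\F_j\to\F$ in $L^a(\Omega;\Sym)$ for some $a>1$. Then $u_j\to u$ in $W^{1,s}(\Omega)$ for every $s\in[1,p)$, and $u$ is a balanced solution with datum $\F$. If in addition the $u_j$ are weak solutions and are bounded in $L^2(\Omega)$, then $u$ is a weak solution.
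\end{theorem}

Below the endpoint there is no a priori estimate in $L^2$ when $\alpha=0$, and the class of weak solutions is not closed even under strong convergence.

\begin{proposition}\label{example}
Let $n=3$, $1<p<\frac65$ and $\alpha=0$, and assume \eqref{structure}. There are weak solutions $u_j\in\mathcal V$ with data $\F_j$ such that $u_j\to u$ in $V_p$ and $\F_j\to\F$ in $L^{p'}$, where $u$ is a balanced solution that satisfies \eqref{energy} with equality and does not belong to $L^2(\Omega)$.
\end{proposition}

Thus the classical problem has a weak solution for every $p$ for which the energy space lies in $L^2$, and in three dimensions the problem with drag has one for every $p>1$. Two questions are left open. For $\alpha=0$ and $p<\frac{2n}{n+2}$ we do not know whether every datum admits some solution in $L^2$. For $n\ge4$ we do not treat $p\le\frac{2(n-1)}{n+1}$.

\section{Preliminaries}\label{Sec3}

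From now on \eqref{structure} and \eqref{range} are in force. The first lemma explains the role of \eqref{range}.

\begin{lemma}\label{slices}
Let $\{\Gamma_t\}$ be either the spheres $\partial B_t(y)$ with a fixed center or the hyperplanes $\{\langle x,e\rangle=t\}$ with a fixed unit normal.

\emph{(a)} If $v\in W_0^{1,p}(\Omega)$, then $v\in L^2(\Gamma_t)$ for a.e.\ $t$. In the case of spheres, with $\bar v$ the average of $v$ over $\partial B_t(y)$, for a.e.\ $t$ we have
\begin{equation}\label{sphere}
\Big(\fint_{\partial B_t(y)}|v-\bar v|^2\,d\sigma\Big)^{\frac12}\le c(n,p)\,t\Big(\fint_{\partial B_t(y)}|Dv|^p\,d\sigma\Big)^{\frac1p}.
\end{equation}

\emph{(b)} Let $v_j\rightharpoonup v$ in $W^{1,p}_0(\Omega)$ and $G_j\to G$ in $L^1(\Omega)$. For a.e.\ $t$ there is a subsequence, depending on $t$, along which $v_j\to v$ in $L^2(\Gamma_t)$ and $G_j\to G$ in $L^1(\Gamma_t)$.
\end{lemma}

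\begin{proof}
Smooth approximation and Fubini's theorem show that, for a.e.\ $t$, the restriction of $v$ belongs to $W^{1,p}(\Gamma_t)$ and its tangential gradient is bounded by $|Dv|$. Since $\Gamma_t$ has dimension $n-1$, condition \eqref{range} means that $W^{1,p}$ functions on $\Gamma_t$ supported in a fixed bounded set embed compactly into $L^2(\Gamma_t)$. Inequality \eqref{sphere} is the rescaled Sobolev--Poincar\'e inequality on the unit sphere. This proves (a).

For (b), Rellich's theorem lets us pass to a subsequence with
$$
\sum_j\big(\|v_j-v\|_{L^1}+\|G_j-G\|_{L^1}\big)<\infty .
$$
Then $v_j\to v$ and $G_j\to G$ in $L^1(\Gamma_t)$ for a.e.\ $t$. By Fatou's lemma, $\liminf_j\|v_j\|_{W^{1,p}(\Gamma_t)}<\infty$ for a.e.\ $t$. The compact embedding gives the required further subsequence.
\end{proof}

We next describe the test functions behind \eqref{balance}. Fix $y\in\Omega$ and let $d=\dist(y,\partial\Omega)$. By a \emph{profile} we mean a function $h\in C^\infty([0,d))$ that is constant near $0$ and vanishes near $d$. The derivatives of profiles are exactly the elements of $C_0^\infty((0,d))$. With $r=|x-y|$, the function $\psi_h(x)=-\int_r^dsh(s)\,ds$ belongs to $C_0^\infty(B_d(y))$, and
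\begin{equation}\label{profile}
D\psi_h=h(r)(x-y),\qquad\Delta\psi_h=nh(r)+rh'(r).
\end{equation}
For antisymmetric $W$, the field $\phi=WD\psi_h$ is divergence free, and
$$
D\phi=h(r)W+h'(r)\,W(x-y)\otimes\nn .
$$
The first term is orthogonal to symmetric matrices. So if $T\in L^1_{\rm loc}(\Omega;\Sym)$ and $b\in L^1_{\rm loc}(\Omega;\R^n)$, polar coordinates and an integration by parts in $r$ give
\begin{equation}\label{polar}
\begin{split}
&\int_\Omega\langle T,D\phi\rangle+\langle b,\phi\rangle\,dx\\
&\quad=\int_0^dh'(r)\Big[\int_{\partial B_r(y)}\langle T\nn,W(x-y)\rangle\,d\sigma-\int_{B_r(y)}\langle b,W(x-y)\rangle\,dx\Big]dr .
\end{split}
\end{equation}

\begin{lemma}\label{vortex}
For $T\in L^1_{\rm loc}(\Omega;\Sym)$ and $b\in L^1_{\rm loc}(\Omega;\R^n)$, the following are equivalent.

\emph{(i)} The bracket in \eqref{polar} vanishes for every $y\in\Omega$, every antisymmetric $W$ and a.e.\ $r\in(0,\dist(y,\partial\Omega))$.

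\emph{(ii)} The distribution $b-\dv T$ is curl free in $\Omega$.
\end{lemma}

\begin{proof}
Denote the left-hand side of \eqref{polar} by $\ell(\phi)$. Condition (ii) says that $\ell(WD\psi)=0$ for all $\psi\in C_0^\infty(\Omega)$ and all antisymmetric $W$. It implies (i) by \eqref{polar}, because $h'$ is arbitrary.

Conversely, let $\varrho_\varepsilon$ be a radial mollifier, supported in $B_\varepsilon(0)$ and constant near the origin. If $\dist(y,\partial\Omega)>\varepsilon$, then $\varrho_\varepsilon(\cdot-y)$ has the form $\psi_h$. Hence (i) gives $\ell(WD\varrho_\varepsilon(\cdot-y))=0$. Multiplying by $\psi(y)$ and integrating in $y$, we get $\ell(WD(\psi*\varrho_\varepsilon))=0$ for small $\varepsilon$. Letting $\varepsilon\to0$ proves (ii).
\end{proof}

A curl free distribution is a gradient on every simply connected open set. Statements (a) and (b) of Section \ref{Sec2} therefore follow by taking $b=\alpha u$. Statement (c) follows by taking $T=\F-\tilde\F$ and $b=0$.

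We shall split the divergence of a stress into a gradient and a solenoidal part. Let $\mathcal R_{kl}=\partial_k\partial_l\Delta^{-1}$ be the Fourier multiplier with symbol $\xi_k\xi_l/|\xi|^2$. For a matrix field $X$ on $\R^n$ define
$$
P[X]=\sum_{k,l}\mathcal R_{kl}X_{kl},\qquad Q[X]_{ik}=\sum_l\big(\mathcal R_{kl}X_{il}-\mathcal R_{il}X_{kl}\big).
$$
The matrix $Q[X]$ is antisymmetric.

\begin{lemma}\label{hodge}
Let $1<a<\infty$ and $X\in L^a(\R^n;\R^{n\times n})$. Then
$$
\|P[X]\|_{L^a}+\|Q[X]\|_{L^a}\le c(n,a)\|X\|_{L^a}.
$$
Moreover, for every compactly supported Lipschitz field $\phi$, every $\psi\in C_0^\infty(\R^n)$ and every antisymmetric $W$,
\begin{align}
\int_{\R^n}\langle X-P[X]I,D\phi\rangle\,dx&=\int_{\R^n}\langle Q[X],D\phi\rangle\,dx,\label{hodge1}\\
\int_{\R^n}\langle Q[X],W\rangle\Delta\psi\,dx&=2\int_{\R^n}\langle X,D(WD\psi)\rangle\,dx .\label{hodge2}
\end{align}
\end{lemma}

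\begin{proof}
The bound is the Calder\'on--Zygmund theorem \cite{St}. Comparing symbols and using density, we have in the sense of distributions
$$
\dv Q[X]=\dv X-DP[X],\qquad\Delta Q[X]_{ik}=\sum_l\big(\partial_k\partial_lX_{il}-\partial_i\partial_lX_{kl}\big).
$$
The first identity gives \eqref{hodge1}, after mollifying $\phi$. Multiplying the second by $W_{ik}\psi$ and summing over $i,k$ gives \eqref{hodge2}.
\end{proof}

The last tool is the Lipschitz truncation with zero boundary values \cite{AF,DMS,DKS}. See \cite[Lemma 3.5]{BL} for its Orlicz version.

\begin{lemma}\label{liptrun}
Let $B$ be a ball, $v\in W_0^{1,p}(B;\R^n)$ and $g=\mathcal M(|Dv|)$. For every $\lambda>0$ there is $v_\lambda\in W_0^{1,\infty}(B;\R^n)$ such that $|Dv_\lambda|\le c(n)\lambda$ a.e.\ in $B$ and $Dv_\lambda=Dv$ a.e.\ in $B\cap\{g\le\lambda\}$.
\end{lemma}

\section{Fractional differentiability and solvability}\label{Sec4}

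The following estimate replaces the compactness of the convective term. It requires no bound for $u$ in $L^2$.

\begin{lemma}\label{besov}
Let $1<a<\infty$ and $\theta=\frac{a-1}{2a-1}$. Let $u$ be a balanced solution with datum $\F$, put $\Sigma=A(x,\E u)-\F$, and suppose that
$$
\|u\|_{W^{1,p}}+\|\Sigma\|_{L^a}\le\Lambda .
$$
Then for every open $\Omega'\Subset\Omega$ and $0<R<\min\{1,\dist(\Omega',\partial\Omega)\}$,
\begin{equation}\label{besovest}
\int_{\Omega'}\Big|Q[\Sigma](y)-\fint_{B_R(y)}Q[\Sigma]\,dx\Big|\,dy\le cR^\theta,
\end{equation}
where $c=c(n,p,a,\alpha,|\Omega|,\Lambda)$. In particular, for fixed $\Lambda$ the fields $Q[\Sigma]$ form a relatively compact subset of $L^1(\Omega')$.
\end{lemma}

\begin{proof}
Fix $i\ne k$ and put $W=e_i\otimes e_k-e_k\otimes e_i$ and $\omega=Q[\Sigma]_{ik}$. Then $|Wz|\le|z|$ for $z\in\R^n$, and $\langle Q[\Sigma],W\rangle=2\omega$. Define the normalized torque
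$$
\tau(y,r)=\fint_{\partial B_r(y)}\langle\Sigma\nn,W\nn\rangle\,d\sigma\qquad(y\in\Omega',\ 0<r<R).
$$

We first express $\omega$ through $\tau$. Take $\psi=\psi_h$ in \eqref{hodge2}, and use \eqref{profile} on the left and \eqref{polar} with $b=0$ on the right. Since $h'$ is arbitrary, for every $y\in\Omega'$ and a.e.\ $r\in(0,R)$ we obtain
$$
r\int_{\partial B_r(y)}\omega\,d\sigma-n\int_{B_r(y)}\omega\,dx=r\int_{\partial B_r(y)}\langle\Sigma\nn,W\nn\rangle\,d\sigma .
$$
Dividing by $r\,\sigma(\partial B_r)=n|B_r|$, we find
$$
\frac{d}{dr}\fint_{B_r(y)}\omega\,dx=\frac nr\Big(\fint_{\partial B_r(y)}\omega\,d\sigma-\fint_{B_r(y)}\omega\,dx\Big)=\frac nr\,\tau(y,r).
$$
The ball average is locally absolutely continuous in $r>0$. Hence, at every Lebesgue point $y\in\Omega'$ of $\omega$,
\begin{equation}\label{telescope}
\Big|\omega(y)-\fint_{B_R(y)}\omega\,dx\Big|\le n\int_0^R|\tau(y,r)|\,\frac{dr}{r}.
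\end{equation}

We now estimate $\tau$ in two ways. Jensen's inequality and Fubini's theorem give, for every $r\in(0,R)$,
\begin{equation}\label{tau1}
\|\tau(\cdot,r)\|_{L^a(\Omega')}\le\|\Sigma\|_{L^a}\le\Lambda .
\end{equation}
On the other hand, dividing \eqref{balance} by $n|B_r|$ shows that for every $y\in\Omega'$ and a.e.\ $r\in(0,R)$,
\begin{equation}\label{taubal}
\tau(y,r)=\fint_{\partial B_r(y)}\langle u,\nn\rangle\langle u,W\nn\rangle\,d\sigma+\frac\alpha n\fint_{B_r(y)}\langle u,W(x-y)\rangle\,dx .
\end{equation}
Let $\bar u$ be the average of $u$ over $\partial B_r(y)$. This constant vector produces no torque:
$$
\fint_{\partial B_r(y)}\langle\bar u,\nn\rangle\langle\bar u,W\nn\rangle\,d\sigma=\frac1n\langle\bar u,W\bar u\rangle=0 .
$$
The absolute value of the first term on the right of \eqref{taubal} is therefore at most
$$
2|\bar u|\fint_{\partial B_r(y)}|u-\bar u|\,d\sigma+\fint_{\partial B_r(y)}|u-\bar u|^2\,d\sigma .
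$$
Set
$$
H(y,r)=1+\fint_{\partial B_r(y)}|u|\,d\sigma+\fint_{B_r(y)}|u|\,dx+\Big(\fint_{\partial B_r(y)}|Du|^p\,d\sigma\Big)^{\frac1p}.
$$
By \eqref{sphere} and $r<1$, we conclude that
\begin{equation}\label{tau2}
|\tau(y,r)|\le c\,r\,H(y,r)^2 .
\end{equation}
Both sides are measurable in $(y,r)$, so for a.e.\ $r$ this holds at a.e.\ $y\in\Omega'$. Also $\|H(\cdot,r)\|_{L^1(\Omega')}\le c$, by H\"older's inequality and Fubini's theorem.

Our choice of $\theta$ gives $\frac{1-\theta}{a}+2\theta=1$. Thus \eqref{tau1}, \eqref{tau2} and H\"older's inequality yield, for a.e.\ $r\in(0,R)$,
\begin{align*}
\int_{\Omega'}|\tau(y,r)|\,dy&\le c\,r^\theta\int_{\Omega'}|\tau(y,r)|^{1-\theta}H(y,r)^{2\theta}\,dy\\
&\le c\,r^\theta\,\|\tau(\cdot,r)\|_{L^a(\Omega')}^{1-\theta}\,\|H(\cdot,r)\|_{L^1(\Omega')}^{2\theta}\le c\,r^\theta .
\end{align*}
Integrating \eqref{telescope} over $\Omega'$ proves \eqref{besovest}.

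Finally, $Q[\Sigma]$ is bounded in $L^a(\R^n)$ in terms of $\Lambda$. For fixed $R$, the functions $y\mapsto\fint_{B_R(y)}Q[\Sigma]\,dx$ are therefore uniformly bounded and equicontinuous, so they are relatively compact in $L^1(\Omega')$. By \eqref{besovest}, the fields $Q[\Sigma]$ are totally bounded in $L^1(\Omega')$.
\end{proof}

When the velocities are bounded in $L^2$, concentrations of kinetic energy may occur, but they are invisible to divergence free test functions. The next lemma shows this without any assumption on the topology of $\Omega$.

\begin{lemma}\label{planes}
Let $u_j\rightharpoonup u$ in $V_p$, with $u_j$ bounded in $L^2(\Omega)$, and let $\Sigma_j\to\Sigma$ in $L^1(\Omega;\Sym)$. Put $T_j=\Sigma_j-u_j\otimes u_j$ and $T=\Sigma-u\otimes u$. If \eqref{weak} holds for every pair $(T_j,u_j)$, then it holds for $(T,u)$.
\end{lemma}

\begin{proof}
Note that $u\in L^2(\Omega)$ and that $T_j$ is bounded in $L^1(\Omega)$. Fix orthonormal vectors $e,e'$ and $\eta\in C_0^\infty(\Omega)$, and set
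$$
\mu_j(t)=\int_{\{\langle x,e\rangle=t\}}\eta\langle T_je,e'\rangle\,d\sigma,\qquad
\mu(t)=\int_{\{\langle x,e\rangle=t\}}\eta\langle Te,e'\rangle\,d\sigma .
$$
The $\mu_j$ are bounded in $L^1(\R)$ and vanish outside a fixed bounded interval $J$ containing $\{\langle x,e\rangle:x\in\Omega\}$.

Given $\kappa\in C_0^\infty(\R)$, let $K$ be a primitive of $\kappa$ that vanishes at a point of $J$. Put
$$
\psi(x)=\eta(x)K(\langle x,e\rangle),\qquad\phi=(\partial_e\psi)\,e'-(\partial_{e'}\psi)\,e\in\mathcal V .
$$
Then
$$
\big|D\phi-\eta\,\kappa'(\langle x,e\rangle)\,e'\otimes e\big|+|\phi|\le c\|\kappa\|_{L^\infty},
$$
with $c$ depending only on $\eta$ and $J$. Using $\phi$ in \eqref{weak} for $(T_j,u_j)$, we get
$$
\Big|\int_\R\mu_j\kappa'\,dt\Big|\le c\|\kappa\|_{L^\infty},
$$
with $c$ independent of $j$ and $\kappa$. So $\mu_j$ is bounded in $BV(\R)$, and every subsequence has a further subsequence that converges in $L^1(\R)$ and a.e. Lemma \ref{slices}(b), applied to that subsequence, shows that the limit is $\mu$. Hence $\mu_j\to\mu$ in $L^1(\R)$, and in particular
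$$
\int_\Omega\eta\langle T_je,e'\rangle\,dx\longrightarrow\int_\Omega\eta\langle Te,e'\rangle\,dx .
$$

The matrices $e\otimes e'+e'\otimes e$, with $e,e'$ orthonormal, span the trace free symmetric matrices. If $\phi\in\mathcal V$, then $\E\phi$ is trace free, so $\int_\Omega\langle T_j,\E\phi\rangle\,dx\to\int_\Omega\langle T,\E\phi\rangle\,dx$. The drag term converges as well, and \eqref{weak} follows.
\end{proof}

We end this section with a standard regularization. Fix $q>\max\{n,p\}$.

\begin{lemma}\label{approx}
Let $\F\in L^{p'}(\Omega;\Sym)$. For every $j\in\mathbb N$ there is $u_j\in V_q$ that is a weak solution of \eqref{maineq} with datum
$$
\F_j=\F-\tfrac1j|\E u_j|^{q-2}\E u_j
$$
and satisfies \eqref{energy}. Moreover, $\|u_j\|_{W^{1,p}}+\alpha\|u_j\|_{L^2}^2$ is bounded, and $\F_j\to\F$ in $L^{q'}(\Omega)$.
\end{lemma}

\begin{proof}
Define an operator $\mathcal A$ from $V_q$ to its dual by
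$$
(\mathcal Av)(\phi)=\int_\Omega\big\langle A(x,\E v)+\tfrac1j|\E v|^{q-2}\E v-v\otimes v,\E\phi\big\rangle+\alpha\langle v,\phi\rangle\,dx .
$$
Without the term $v\otimes v$, it is bounded, continuous and monotone. That term takes weakly convergent sequences to strongly convergent ones, since $V_q$ embeds compactly into $L^\infty$. Thus $\mathcal A$ is bounded and pseudomonotone. We also have $\int_\Omega\langle v\otimes v,\E v\rangle\,dx=0$ for $v\in\mathcal V$, and by density for $v\in V_q$. So $\mathcal A$ is coercive by \eqref{structure} and Korn's inequality.

A bounded, pseudomonotone and coercive operator on a separable reflexive Banach space is surjective \cite[Chapter 2, Theorem 2.7]{Li}. This gives $u_j\in V_q$ with $(\mathcal Au_j)(\phi)=\int_\Omega\langle\F,\E\phi\rangle\,dx$ for all $\phi\in V_q$. Taking $\phi=u_j$, we obtain
$$
\int_\Omega\langle A(x,\E u_j),\E u_j\rangle+\tfrac1j|\E u_j|^q+\alpha|u_j|^2\,dx=\int_\Omega\langle\F,\E u_j\rangle\,dx .
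$$
This implies \eqref{energy}. Together with the inequalities of Young and Korn, it also gives
$$
\|u_j\|_{W^{1,p}}^p+\tfrac1j\|\E u_j\|_{L^q}^q+\alpha\|u_j\|_{L^2}^2\le c\big(1+\|\F\|_{L^{p'}}^{p'}\big).
$$
Consequently $\|\F_j-\F\|_{L^{q'}}=\frac1j\|\E u_j\|_{L^q}^{q-1}\le cj^{-1/q}\to0$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{Sec5}

We first compare two divergence free fields in terms of the solenoidal part of the difference of their stresses. The argument is that of \cite[Lemma 5.1]{BL}, with two changes. A pressure is present, and the levels of truncation are restricted to a bounded interval, so that the data appear only in $L^1$.

\begin{lemma}\label{compari}
Let $u,w\in V_p$ satisfy $\|u\|_{W^{1,p}}+\|w\|_{W^{1,p}}\le\Lambda$, and put
$$
X=A(x,\E u)-A(x,\E w),\qquad\mathcal D=\langle X,\E u-\E w\rangle\ge0 .
$$
If $B_\rho$ and $B_{2\rho}\Subset\Omega$ are concentric balls, then for every $\delta\in(0,1)$,
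\begin{equation}\label{compest}
\Big(\int_{B_\rho}\mathcal D^{\frac12}\,dx\Big)^2\le c\Big(\delta+\|u-w\|_{L^p}+4^{\frac1\delta}\|Q[X]\|_{L^1(B_{2\rho})}\Big),
\end{equation}
where $c=c(n,p,L,\rho,|\Omega|,\Lambda)$ is independent of $\delta$.
\end{lemma}

\begin{proof}
Choose $\eta\in C_0^\infty(B_{2\rho})$ with $0\le\eta\le1$, $\eta=1$ on $B_\rho$ and $|D\eta|\le2/\rho$. Set
$$
v=\eta(u-w),\qquad g=\mathcal M(|Dv|),\qquad Y=|X|+|P[X]| .
$$
The maximal theorem, \eqref{structure} and Lemma \ref{hodge} give
\begin{equation}\label{bounds}
\|g\|_{L^p}+\|Y\|_{L^{p'}}+\|\mathcal D\|_{L^1}\le c .
\end{equation}
Since $X$ is symmetric and $\dv(u-w)=0$, we have
$$
\langle X-P[X]I,Dv\rangle=\eta\,\mathcal D+\langle X-P[X]I,(u-w)\otimes D\eta\rangle .
$$
Apply Lemma \ref{liptrun} in $B_{2\rho}$ and use $v_\lambda$ in \eqref{hodge1}. Splitting the integral into the sets $\{g\le\lambda\}$ and $\{g>\lambda\}$, we obtain for every $\lambda>0$
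\begin{equation}\label{level}
\int_{\{g\le\lambda\}}\eta\,\mathcal D\,dx\le c\lambda\int_{\{g>\lambda\}}Y\,dx+c\|u-w\|_{L^p}+c\lambda\|Q[X]\|_{L^1(B_{2\rho})}.
\end{equation}

Let $N=2^{1/\delta}$. Multiply \eqref{level} by $\delta\lambda^{-1-\delta}$ and integrate over $N<\lambda<N^2$. The total mass of this weight is $N^{-\delta}-N^{-2\delta}=\frac14$, and
$$
\int_N^{N^2}\delta\lambda^{-\delta}\chi_{\{g(x)>\lambda\}}\,d\lambda\le\delta g(x),\qquad\int_N^{N^2}\delta\lambda^{-\delta}\,d\lambda\le N^2 .
$$
Therefore
$$
\frac14\int_{B_\rho\cap\{g\le N\}}\mathcal D\,dx\le c\delta\int_{\R^n}Yg\,dx+c\|u-w\|_{L^p}+cN^2\|Q[X]\|_{L^1(B_{2\rho})}.
$$
The first term on the right is at most $c\delta$ by \eqref{bounds}. Also by \eqref{bounds}, $|\{g>N\}|\le cN^{-p}\le c\delta$. Finally, the Cauchy--Schwarz inequality gives
$$
\int_{B_\rho}\mathcal D^{\frac12}\,dx\le|B_\rho|^{\frac12}\Big(\int_{B_\rho\cap\{g\le N\}}\mathcal D\,dx\Big)^{\frac12}+|\{g>N\}|^{\frac12}\|\mathcal D\|_{L^1}^{\frac12},
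$$
and \eqref{compest} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
We may assume $a\le p'$. Put $S_j=A(x,\E u_j)$ and $\Sigma_j=S_j-\F_j$. Then $\Sigma_j$ is bounded in $L^a$, so $Q[\Sigma_j]$ is relatively compact in $L^1_{\rm loc}(\Omega)$ by Lemma \ref{besov}. Since $Q[\F_j]\to Q[\F]$ in $L^a$, the sequence $Q[S_j]$ is relatively compact in $L^1_{\rm loc}(\Omega)$ as well. Pass to a subsequence along which it converges. By Rellich's theorem, $u_j\to u$ in $L^p$.

Fix a ball with $B_{2\rho}\Subset\Omega$, and apply Lemma \ref{compari} to $u_j$ and $u_k$. Letting first $j,k\to\infty$ and then $\delta\to0$, we see that
$$
\mathcal D_{jk}:=\langle S_j-S_k,\E u_j-\E u_k\rangle\longrightarrow0\quad\text{in measure on }B_\rho .
$$
For $0<\varepsilon<K$ define the measurable function
$$
m(x)=\min\big\{\langle A(x,\xi)-A(x,\zeta),\xi-\zeta\rangle:|\xi|,|\zeta|\le K,\ |\xi-\zeta|\ge\varepsilon\big\}.
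$$
It is positive a.e.\ by \eqref{structure}. For every $\gamma>0$, up to a null set,
$$
\{|\E u_j-\E u_k|\ge\varepsilon\}\subset\{|\E u_j|>K\}\cup\{|\E u_k|>K\}\cup\{m<\gamma\}\cup\{\mathcal D_{jk}\ge\gamma\}.
$$
The first two sets have measure at most $cK^{-p}$. Letting $j,k\to\infty$, then $\gamma\to0$, and then $K\to\infty$, we conclude that $\E u_j$ is a Cauchy sequence in measure on $B_\rho$. Its limit must be the weak limit $\E u$. The ball was arbitrary, and the argument applies to every subsequence. Hence the whole sequence $\E u_j$ converges to $\E u$ in measure on $\Omega$.

Vitali's theorem and Korn's inequality now give $u_j\to u$ in $W^{1,s}(\Omega)$ for $s<p$. Moreover, $S_j\to A(x,\E u)$ in measure, and $S_j$ is bounded in $L^{p'}$. Thus
\begin{equation}\label{stressconv}
\Sigma_j\longrightarrow\Sigma:=A(x,\E u)-\F\quad\text{in }L^1(\Omega).
\end{equation}

Fix $y\in\Omega$. For a.e.\ $r\in(0,\dist(y,\partial\Omega))$, the identity \eqref{balance} holds for all the $u_j$. By Lemma \ref{slices}(b), for a.e.\ such $r$ there is a subsequence along which $u_j\to u$ in $L^2(\partial B_r(y))$ and $\Sigma_j\to\Sigma$ in $L^1(\partial B_r(y))$. Passing to the limit along it proves \eqref{balance} for $u$. So $u$ is a balanced solution with datum $\F$. The last assertion of the theorem follows from \eqref{stressconv} and Lemma \ref{planes}.
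\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $u_j$ and $\F_j$ be given by Lemma \ref{approx}, and pass to a subsequence with $u_j\rightharpoonup u$ in $V_p$. The $u_j$ are weak solutions, hence balanced solutions by Lemma \ref{vortex}. Theorem \ref{stability} with $a=q'$ shows that $u$ is a balanced solution with datum $\F$. It also shows that, along a further subsequence, $u_j\to u$ and $\E u_j\to\E u$ a.e.

Each $u_j$ satisfies \eqref{energy}, and the integrand on the left of \eqref{energy} is bounded below by $-L$. Fatou's lemma on the left and weak convergence on the right give \eqref{energy} for $u$.

If $p\ge\frac{2n}{n+2}$, the $u_j$ are bounded in $L^2(\Omega)$ by the Sobolev inequality. If $\alpha>0$, they are bounded in $L^2(\Omega)$ by Lemma \ref{approx}. In both cases Theorem \ref{stability} shows that $u$ is a weak solution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
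By Gavrilov's theorem \cite{Ga}, there is a nonzero divergence free field $U\in C_0^\infty(\R^3;\R^3)$ such that $\dv(U\otimes U)$ is a gradient. After scaling, $U$ is supported in $B_1(0)$. Choose disjoint balls $B_{r_k}(x_k)\Subset\Omega$ with $r_k=2^{-k}r_0$, and set
$$
U_k(x)=r_k^{-\frac32}U\Big(\frac{x-x_k}{r_k}\Big),\qquad u_j=\sum_{k=1}^jU_k,\qquad\F_j=A(x,\E u_j).
$$
The supports are disjoint, so $\dv(u_j\otimes u_j)$ is a gradient. Hence $u_j\in\mathcal V$ is a weak solution with datum $\F_j$. We have
$$
\|DU_k\|_{L^p}^p=r_k^{3-\frac{5p}2}\|DU\|_{L^p}^p,\qquad\|U_k\|_{L^2}=\|U\|_{L^2}.
$$
Since $p<\frac65$, the sequence $u_j$ converges in $V_p$ to $u=\sum_kU_k$, and $u\notin L^2(\Omega)$. By \eqref{structure}, $\F_j\to\F=A(x,\E u)$ in $L^{p'}$. Theorem \ref{stability} shows that $u$ is a balanced solution with datum $\F$, and equality in \eqref{energy} holds by the choice of $\F$.
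\end{proof}

\end{document}
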